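\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}

\title[The birthday paradox in random quadratic sequences]{Prime divisors and the birthday paradox in random quadratic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S=\{x^2+c_1,\dots,x^2+c_s\}$ be a sufficiently large set of polynomials over a number field, and let $\theta_1,\theta_2,\dots$ be drawn from $S$ uniformly and independently. We prove that, almost surely, only $O(x^{11/12})$ primes of norm at most $x$ divide a nonzero term of the sequence $\theta_1\circ\dots\circ\theta_n(a_0)$. No irreducibility or Galois hypothesis is needed. We also confirm the birthday-paradox heuristic for these sequences, up to an error $\epsilon$ in the exponent that tends to $0$ as $s$ grows. Modulo almost every prime of norm $q$, the sequence takes $q^{1/2\pm\epsilon}$ values, and the image of $\theta_1\circ\dots\circ\theta_n$ has expected size $q^{1\pm\epsilon}/n$ for all $n\le q^{1/2}$.
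\end{abstract}

\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary: 37P05, 37P25. Secondary: 11T24, 11R32, 60J10.}}

\section{Introduction}
Let $K$ be a number field and let $S=\{x^2+c_1,\dots,x^2+c_s\}$, where the $c_i\in K$ are distinct. Fix a strictly positive probability measure $\nu$ on $S$, and give $\Phi_S=S^{\mathbb N}$ the product measure $\bar\nu$. For $\gamma=(\theta_n)_{n\ge1}\in\Phi_S$ put $\gamma_0=x$ and $\gamma_n=\theta_1\circ\dots\circ\theta_n$. Given $a_0\in K$, we study the set of prime divisors
\[
P(\gamma,a_0):=\{\p\,:\,v_\p(\gamma_n(a_0))>0\text{ for some $n\ge0$ with $\gamma_n(a_0)\ne0$}\}
\]
and the reduced orbits
\[
\mathcal O_\p(\gamma,a_0):=\{\gamma_n(a_0)\bmod\p\,:\,n\ge0\}.
\]
There is a standard prediction for both. If the maps behave like random maps modulo a prime of norm $q$, then by the birthday paradox the orbit has about $q^{1/2}$ elements, and so it contains $0$ with probability about $q^{-1/2}$. Thus about $x^{1/2}$ primes of norm at most $x$ should divide the sequence. For the iterates of one polynomial, the first of these predictions underlies Pollard's rho method \cite{Pollard}; see \cite{Bach,Silverman,Worden}.

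What has been proved is much weaker, and the upper bounds for prime divisors come from Galois theory. Odoni \cite{Odoni} showed that $O(x/(\log x\log\log\log x))$ primes up to $x$ divide Sylvester's sequence, and density zero is known for several families of unicritical polynomials \cite{Jones,HJM}. Random sequences were taken up by Doyle, Healey, Hindes and Jones. They proved that $P(\gamma,a_0)$ has density zero if the arboreal representation of $\gamma$ is \emph{big}, meaning that every $\gamma_n$ is irreducible and infinitely many layers of the tower of splitting fields are maximal \cite[Theorem 1.5]{DHHJ}. They conjectured that over $\Q$ this happens with positive probability once $S$ has at least three elements, two of them irreducible \cite[Conjecture 1.2]{DHHJ}. For integral $c_i$, the irreducibility part is proved in \cite{HJY}. However, even when the Galois group of $\gamma_n$ is as large as possible, a proportion of about $2/n$ of its elements fix a root, while $\gamma_n$ has degree $2^n$. Hence this approach cannot be expected to save more than a logarithm.

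In this paper we bypass the Galois groups and save a power of $x$, with probability one. Our only hypothesis is that
\[
\rho(\nu):=\max_{\theta\in S}\nu(\theta)
\]
is small. For the uniform measure, this just says that $S$ has enough elements.

\begin{theorem}\label{thm:main}
There is a constant $\rho_0>0$, depending only on $[K:\Q]$, with the following property. If $\rho(\nu)\le\rho_0$, then for $\bar\nu$-almost every $\gamma\in\Phi_S$ and every $a_0\in K$,
\[
\#\{\p\in P(\gamma,a_0)\,:\,\Nm\p\le x\}=O(x^{11/12}).
\]
In particular, $P(\gamma,a_0)$ has density zero, and $\sum_{\p\in P(\gamma,a_0)}1/\Nm\p$ converges.
\end{theorem}

The implied constant depends on $\gamma$ and $a_0$. Note that the $c_i$ need not be integral, and that every element of $S$ may be reducible.

Much less than the birthday prediction is known about orbit sizes as well. For a single $f=ax^2+c$ over $\F_q$, Heath-Brown \cite{HB} proved that the critical orbit has length $O(q/\log\log q)$. He did this by showing that $\#f^n(\F_q)\sim 2q/n$ for large $n$ up to a multiple of $\log\log q$, provided that the critical orbit does not repeat earlier; see also \cite{Shao,JKMT,Juul}. The lower bounds for almost all primes are of size about $\log q$ for one map \cite{Silverman,AG}, and Hindes and Silverman \cite{HS} obtained stronger ones for full semigroup orbits. For random sequences, we reach the predicted exponents, up to $\epsilon$, once a thin set of primes is removed.

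\begin{theorem}\label{thm:birthday}
Let $0<\epsilon<1/2$. There is a constant $\rho_0>0$, depending only on $\epsilon$ and $[K:\Q]$, with the following property. If $\rho(\nu)\le\rho_0$ and $a_0\in K$, then there is a set of primes $\mathcal E$, independent of $\gamma$ and with $O(x^{1-\epsilon/10})$ elements of norm at most $x$, such that the following statements hold:
\begin{enumerate}
\item[\textup{(1)}] For almost every $\gamma$, the set $P(\gamma,a_0)\setminus\mathcal E$ has $O(x^{1/2+\epsilon})$ elements of norm at most $x$.
\item[\textup{(2)}] If $\p\notin\mathcal E$ has norm $q$, then with probability at least $1-q^{-\epsilon/10}$,
\[
q^{1/2-\epsilon}\le\#\mathcal O_\p(\gamma,a_0)\le q^{1/2+\epsilon}.
\]
\item[\textup{(3)}] If $\p\notin\mathcal E$ has residue field $\F_q$, then for all $1\le n\le q^{1/2}$,
\[
\frac{q^{1-\epsilon}}{n}\le\int_{\Phi_S}\#\gamma_n(\F_q)\,d\bar\nu\le\frac{q^{1+\epsilon}}{n}.
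\]
\end{enumerate}
In particular, for almost every $\gamma$, the inequalities in \textup{(2)} hold for a set of primes of density one.
\end{theorem}

\begin{remark}
Both theorems are unconditional, and their proofs apply unchanged to the prime divisors of $\gamma_n(a_0)-a_1$ for any fixed $a_1\in K$. On the other hand, our method does not treat small sets $S$, and we do not compute $\rho_0$. We also prove no lower bound for $P(\gamma,a_0)$, and we do not settle \cite[Conjecture 1.2]{DHHJ} itself.
\end{remark}

\begin{remark}
The idea of the proof is as follows. Weil's theorem can only see words of length $O(\log q)$, whereas we must follow words of length $q^{1/2}$. So suppose that the image of a long word has $N$ elements and has nearly stopped shrinking. Revealing the letters from the outside in turns the probability that a point lies in the image into a bounded martingale, and the total variance of these martingales is about $N$. Using Weil's theorem for short words, we show that each block of $O(\log q)$ letters contributes a variance of about $N^2/q$, through fluctuations that are spread over almost $q$ dimensions. The outer letters act like a short word plus a perturbation of small Hilbert--Schmidt norm, and such a perturbation cannot cancel these fluctuations. Hence the image must shrink within about $q/N$ steps.

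Some ingredients are familiar. Averaging over primes to pass from characteristic zero to finite fields is used in \cite{Silverman,AG,HS,BV}, and character sums are applied to the Markov chain $x\mapsto x^2\pm1$ in \cite{He}. The curves $w(X)=-w(Y)$ are central in \cite{HB}, and our use of equidistribution in Lemma \ref{lem:escape} follows \cite{BD}.
\end{remark}

The paper is organized in the following way. Section \ref{sec:heights} uses heights to show that coincidences are rare in characteristic zero, and Section \ref{sec:reduction} transfers this to finite fields, uniformly in the starting point. In Section \ref{sec:test} we construct the test functions that detect fluctuations. Section \ref{sec:images} contains the variance argument. We deduce Theorems \ref{thm:main} and \ref{thm:birthday} in Section \ref{sec:applications}.

\section{Heights along random paths}\label{sec:heights}
In this section we work over $\overline K$. Throughout the paper $\rho=\rho(\nu)$, and constants implied by $\ll$ may depend on $K$, $S$, $\nu$ and $a_0$.

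A \emph{word} of length $|w|=n$ is a tuple $w=(\theta_1,\dots,\theta_n)$ of elements of $S$, which we identify with $\theta_1\circ\dots\circ\theta_n$. A \emph{random word} has independent letters with law $\nu$. Let $w^{[j]}$ be the word formed by the innermost $j$ letters of $w$. The \emph{path} of a point $z$ is the sequence $z_j=w^{[j]}(z)$, which for random $w$ is a Markov chain. Two paths $x_j,y_j$ are always taken under the same word unless we say otherwise. In characteristic not $2$, the critical values of $w$ are the points $\theta_1\circ\dots\circ\theta_j(0)$ for $1\le j\le n$, and we call this point the $j$-th critical value. By looking at the innermost letter at which two words differ, we see that
\begin{equation}\label{eq:free}
\text{if $w\ne w'$ and $|w|=|w'|$, then $w-w'$ has leading coefficient $2^j(c_i-c_{i'})$}
\end{equation}
for some $j\ge0$ and $i\neq i'$.

Since $s\ge1/\rho$, by taking $\rho$ small in terms of $[K:\Q]$ we may assume the following:
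\begin{enumerate}
\item[(A)] Every point of $\overline K$ has infinite orbit under the semigroup generated by $S$.
\item[(B)] There is a map $\phi=x^2+c\in S$ for which $0$ is not preperiodic.
\end{enumerate}
Indeed, a finite orbit has at least $s$ elements, all preperiodic for every map in $S$. But the number of common preperiodic points of two distinct maps $x^2+c_1$ and $x^2+c_2$ is bounded by an absolute constant \cite[Theorem 1.1]{DKY}. This gives (A). Statement (B) follows from Northcott's theorem, because $h(c)\le\log2$ when $0$ is preperiodic for $x^2+c$. Here $h$ is the absolute logarithmic Weil height.

With $C_0=\max_ih(c_i)+\log2$, every word $w$ of length $n$ satisfies
\begin{equation}\label{eq:height}
|h(w(z))-2^nh(z)|\le(2^n-1)C_0.
\end{equation}
Fix $B\ge\max\{2C_0,h(a_0)\}$. We call $z\in\overline K$ \emph{low} if $h(z)\le B$ and \emph{high} otherwise. If $z$ is high, then $w(z)$ is high and $h(w(z))\ge2^nC_0$. Our first lemma says that paths become high quickly, except while they stay in a certain finite set.

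\begin{lemma}\label{lem:escape}
There is a finite Galois-stable set $F$ of low points, containing the low points of $K$, such that the following statements hold:
\begin{enumerate}
\item[\textup{(1)}] Uniformly in $z\in\overline K$, we have $\PP(z_0,\dots,z_k\text{ are low and lie outside }F)\ll\rho^{k/2}$.
\item[\textup{(2)}] There is $\kappa>0$ such that $\PP(z_k\text{ is low})\ll\exp(-\kappa k)$ for $z\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that there is an $r\geq1$ such that, for any two words $u,u'$ of length $r$ with different innermost letters, only finitely many $z$ have both $u(z)$ and $u'(z)$ low. If not, there are such pairs $u_r,u_r'$ for every $r$, and distinct points $z^{(r)}$ with $u_r(z^{(r)})$ and $u_r'(z^{(r)})$ low. After passing to a subsequence, for each $j$ the words $u_r^{[j]}$ and $u_r'^{\,[j]}$ are eventually constant, say equal to $U_j$ and $U_j'$.

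At each place $v$ of $K$, the functions $2^{-j}\log^+|U_j|_v$ converge uniformly. Since $U_j$ is monic, the limit is the Green's function of a compact set of capacity one in the Berkovich affine line, and this set is the unit disc for almost all $v$. The height attached to these Green's functions is $\hat h=\lim2^{-j}h\circ U_j$. For such a height, the Galois orbits of any sequence of distinct points with $\hat h\to0$ equidistribute, at each place, to the equilibrium measure \cite[Theorem 7.52]{BR}. Now $U_j(z^{(r)})$ is low for large $r$, so that $\hat h(z^{(r)})\le2^{-j}(B+C_0)$ by \eqref{eq:height}. Hence $\hat h(z^{(r)})\to0$. The same applies to the $U_j'$, and so the two equilibrium measures $\mu,\mu'$ at a fixed archimedean place are equal.

However, $\mu$ is the weak limit of the normalized pullbacks under $U_j$ of Haar measure on the unit circle, and these have uniformly bounded support. If $U_1=x^2+c_i$ and $j\ge2$, then the mean of $z^2$ on any fiber of $U_j$ is $-c_i$, because the roots of an even polynomial sum to zero. Thus $\int z^2\,d\mu=-c_i$. Since $U_1\ne U_1'$, we get $\mu\ne\mu'$, and the claim follows.

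Let $F$ consist of the low points of $K$, together with all $z$ for which there are words $w,w'$ of length $2r$ with $w(z),w'(z)$ low and $w^{[r]}\ne w'^{\,[r]}$. This set is finite, by the claim applied at the innermost letter where $w$ and $w'$ differ. For $z\notin F$ we have $\PP(z_{2r}\text{ is low})\le\rho^r$, and (1) follows from the Markov property. For (2), paths starting in $F$ stay in the number field $K(F)$. This field has finitely many low points, and by (A) each of them is sent to a high point by some word.
\end{proof}

Next we show that paths which have become high rarely hit a given point or merge.

\begin{lemma}\label{lem:high}
Uniformly in $x,y\in\overline K$, the following statements hold:
\begin{enumerate}
\item[\textup{(1)}] If $x$ is high, then $\PP(x_k=y)+\PP(x_k=-y_k)\ll\rho^{k/4}$.
\item[\textup{(2)}] $\PP\big(x_0,\dots,x_k\notin F,\text{ and }x_{2k}=y\text{ or }x_{2k}=-y_{2k}\big)\ll\rho^{k/4}$.
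\end{enumerate}
\end{lemma}

\begin{proof}
Statement (2) follows from (1) and Lemma \ref{lem:escape}(1). For (1), put $r=\lfloor k/4\rfloor$, which we may assume large. Write the word as $u\circ t$ with $|u|=r$, and condition on $t$. Then $h(t(x))\ge8^rC_0$. If two different words $u,u'$ both give $x_k=y$, then $t(x)$ is a root of $u-u'$. If they both give $x_k=-y_k$, then $t(x)$ is a root of
\[
\operatorname{Res}_Y\big(u(X)+u(Y),\,u'(X)+u'(Y)\big).
\]
The coefficient vectors of these two polynomials have height $\ll4^r$. So if the polynomials are nonzero, their roots have height $\ll4^r$. Then at most one $u$ works for each event, and (1) follows.

The first polynomial is nonzero by \eqref{eq:free}. If the resultant vanished, there would be a Puiseux series $Y=\zeta X+\cdots$ at infinity with $u(Y)=-u(X)$ and $u'(Y)=-u'(X)$. Comparing leading terms gives $\zeta^{2^r}=-1$ and $\zeta^d=-1$, where $d=\deg(u-u')<2^r$. This is impossible, because $\zeta$ has order $2^{r+1}$.
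\end{proof}

Finally, a long run of the letter $\phi$ separates one critical value from all of the others.

\begin{lemma}\label{lem:isolated}
There is an $m\ge1$ such that $e:=\phi^{m+1}(0)$ is high and the following holds. Let $u,u'$ be words of length $n$ and let $t$ be any word. Then $u'(e)$ is not the $j$-th critical value of $u\circ\phi^{2m+1}\circ t$ for any $j\ne n+m+1$.
\end{lemma}

\begin{proof}
Let $\hat h_\phi$ be the canonical height of $\phi$, and put $H=\hat h_\phi(e)=2^{m+1}\hat h_\phi(0)$. By (B), we have $H>\max\{8C_0,B+C_0\}$ for large $m$. For $j>n$, the critical value in question is $u(z)$, where either $z=\phi^i(0)$ with $i\ne m+1$, or $z=\phi^{2m+1}(z')$ with $z'\in K$. The positive values of $\hat h_\phi$ on $K$ are bounded away from zero. So for large $m$, in all cases $\hat h_\phi(z)\le H/2$ or $\hat h_\phi(z)\ge2H$. By \eqref{eq:height}, we have $|2^{-n}h(u(z))-\hat h_\phi(z)|\le2C_0$ and $|2^{-n}h(u'(e))-H|\le2C_0$. Hence $u(z)$ and $u'(e)$ have different heights. For $j\le n$, the critical value has height at most $2^nC_0<h(u'(e))$.
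\end{proof}

\section{Reduction modulo primes}\label{sec:reduction}
We now fix the notation used in the rest of the paper. Let $X$ be large, let $\mathcal P$ be the set of primes of $K$ with $X<\Nm\p\le2X$, and put
\[
\tau=(\log_2(1/\rho))^{-1/3},\qquad k=\lceil8\tau^3\log_2X\rceil.
\]
We assume that $\tau$ is smaller than a suitable absolute constant. We write $U\lesssim V$ if $U\le X^{C\tau}V$ for an \emph{absolute} constant $C$ and all $X\ge X_0(K,S,\nu,a_0)$. Thus
\begin{equation}\label{eq:k}
\rho^{k/4}\le X^{-2},\qquad\text{and}\qquad 2^n\lesssim1\ \text{ whenever }n=O(k/\tau^2).
\end{equation}

For $\p\in\mathcal P$, let $\F_q$ be the residue field. Fix a place of $\overline K$ above $\p$, and denote reduction at this place by a bar. As $X$ is large, the $c_i$ and the points of $F$ are integral at this place, and the $2(c_i-c_{i'})$ are units for $i\ne i'$. We call the path of $x\in\F_q$ under a word of length $n$ \emph{free} if $x_j\notin\overline F$ for $0\le j<n$.

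A family of nonnegative numbers $(\delta_\p)_{\p\in\mathcal P}$ is \emph{negligible} if $\sum_\p\delta_\p\lesssim1$. Our source of such families is the following lemma.

\begin{lemma}\label{lem:transfer}
Let $\mathcal A$ be an event and let $\Delta$ be a random algebraic number of degree and height $\lesssim1$, both independent of the choice of $\p$. If $\PP(\mathcal A\text{ and }\Delta=0)\lesssim X^{-1}$, then the family $\PP(\mathcal A\text{ and }\overline\Delta=0)$ is negligible.
\end{lemma}

\begin{proof}
We have $\#\mathcal P\ll X$. Moreover, a nonzero $\Delta$ reduces to zero for at most $[K(\Delta):\Q]\,h(\Delta)/\log X$ primes of $\mathcal P$.
\end{proof}

This lemma applies to one starting point at a time, while we need all starting points in $\F_q$ at once. The next lemma closes the gap: after enough steps, every pair of paths is dominated by the reduction of a single measure in characteristic zero.

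\begin{lemma}\label{lem:domination}
Let $R=\lceil6/\tau\rceil$. There is a finitely supported measure $\omega$ on $\overline K^2$, of mass $\lesssim1$, with the following properties:
\begin{enumerate}
\item[\textup{(1)}] Its support consists of points of degree and height $\lesssim1$ that are integral above every $\p\in\mathcal P$.
\item[\textup{(2)}] For all $\p\in\mathcal P$ and $x,y\in\F_q$, the law of $(x_{Rk},y_{Rk})$ is at most $\overline\omega$ plus a measure of mass $\le X^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the transition operator on pairs of points given by a random word of length $k$, and let $w,w'$ be two independent such words. For $z=(x,y)\in\F_q^2$, put
\[
r(z)=\|\Pi(z,\cdot)\|_2^2=\PP\big(w(x)=w'(x)\text{ and }w(y)=w'(y)\big).
\]
Let $\omega_0$ be the expectation of the counting measure on pairs of roots of $w-w'$ in $\overline K$, this measure being taken to be zero when $w=w'$. Then $\omega_0$ has mass at most $4^k$. By \eqref{eq:free}, these roots are integral above $\p$, and every root of $w-w'$ modulo $\p$ lifts to one of them. Hence $r\le\rho^k+\overline{\omega}_0$ on $\F_q^2$.

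Put $L=X^\tau$. Starting from the point mass $\mu_0$ at $(x,y)$, define $\mu_{i+1}=(\mu_i1_{\{\mu_i>Lr\}})\Pi$. Then
\[
\mu_0\Pi^R\le\mu_R+L\sum_{i=1}^Rr\,\Pi^i.
\]
Since $\mu_i$ has mass at most $1$, the triangle and Cauchy--Schwarz inequalities give
\[
\|\mu_{i+1}\|_2\le\sum_{\mu_i(z)>Lr(z)}\mu_i(z)r(z)^{1/2}\le L^{-1/2}\sum_z\mu_i(z)^{3/2}\le L^{-1/2}\|\mu_i\|_2.
\]
Hence $\mu_R$ has mass at most $q\|\mu_R\|_2\le qX^{-3}$. The term $\rho^k$ in the bound for $r$ contributes mass at most $LRq^2X^{-8}$. So we may take $\omega=L\sum_{i=1}^R\omega_0\Pi^i$, and the bounds on degrees and heights follow from \eqref{eq:height} and \eqref{eq:k}.
\end{proof}

We can now prove that free paths are well spread out modulo most primes.

\begin{proposition}\label{prop:flat}
There are an integer $n_1$ with $k\le n_1=O(k/\tau^2)$ and a negligible family $(\delta_\p)$ such that, for all $\p\in\mathcal P$, $x,y\in\F_q$ and $n\ge n_1$, the following statements hold:
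\begin{enumerate}
\item[\textup{(1)}] $\PP(\text{the path of $x$ is free and }x_n=y)\le\delta_\p$.
\item[\textup{(2)}] $\PP(\text{the path of $x$ is free, }x_{n_1}\ne y_{n_1}\text{ and }x_n=y_n)\le n\delta_\p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $n_0=(R+2)k$. By Lemma \ref{lem:domination}, for all $x,y\in\F_q$ the probability that the path of $x$ is free and $x_{n_0}=-y_{n_0}$ is at most
\[
X^{-1}+\int\PP\big(\alpha_0,\dots,\alpha_k\notin F\text{ and }\overline{\alpha_{2k}+\alpha'_{2k}}=0\big)\,d\omega(\alpha,\alpha').
\]
This is a negligible family by Lemmas \ref{lem:high}(2) and \ref{lem:transfer}. By the Markov property, the same bound holds with any $j\ge n_0$ in place of $n_0$. Two paths that first agree at time $j+1$ satisfy $x_j=-y_j$. So (2) holds for any $n_1\ge n_0$.

For (1), let $Q(x,y)=\PP(\text{the path of $x$ is free and }x_{n_0}=y)$. Then $\sum_yQ(x,y)^2$ is at most the probability that the paths of $x$ under two \emph{independent} words agree at time $n_0$, with the first one free. Apply Lemma \ref{lem:domination} to each path separately, and then Lemmas \ref{lem:high}(2) and \ref{lem:transfer} as before. We obtain a negligible family $\delta'=\delta'_\p\ge X^{-1}$ with $\sum_yQ(x,y)^2\le\delta'$ for all $x$.

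Let $I=\lceil1/\tau\rceil$ and $n_1=In_0$, and let $s_i$ be the largest entry of the matrix $Q^i$. The column sums of $Q^i$ are at most $2^{in_0}$. Hence the Cauchy--Schwarz inequality gives $s_{i+1}\le(2^{n_1}\delta's_i)^{1/2}$ for $0\le i<I$. Since $s_0=1$ and $2^{-I}\le\tau$, it follows that $s_I\le2^{n_1}\delta'X^{2^{-I}}\lesssim\delta'$. This proves (1) for $n=n_1$, and the Markov property gives it for $n\ge n_1$.
\end{proof}

Four more negligible families will appear, two in Proposition \ref{prop:test} and two in Section \ref{sec:applications}. We let $\beta=\beta_\p$ be the sum of $X^{-1}$, $\delta_\p$ and those four families, and we put $b=b_\p=q\beta_\p$. Thus
\begin{equation}\label{eq:b}
b_\p\ge1\qquad\text{and}\qquad\sum_{\p\in\mathcal P}b_\p\lesssim X.
\end{equation}

\section{A family of test functions}\label{sec:test}
In this section we show that the pushforward of a function under a short random word fluctuates in almost $q$ independent directions. Fix $\p\in\mathcal P$. For a real function $f$ on $\F_q$ and a word $w$, put
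\[
w_*f(y)=\sum_{x\in\F_q,\ w(x)=y}f(x).
\]
Norms and inner products are taken with respect to counting measure, so that $\|w_*f\|_2^2\le2^{|w|}\|f\|_2^2$. Let $\chi$ be the quadratic character of $\F_q$, and recall that $\phi=x^2+c$. For a possibly empty word $A$, define
\[
\psi_A(y)=\sum_{z\in\F_q,\ A(z)=y}\chi(z-c).
\]
We begin with a consequence of Weil's theorem.

\begin{lemma}\label{lem:weil}
Let $A_1,A_2$ be words and let $V_1,V_2\in\F_q[x]$ be nonconstant, all of degree $\lesssim1$. Suppose that for every root $x\in\overline{\F}_q$ of $V_1(x)=A_1(c)$, the following conditions hold:
\begin{enumerate}
\item[\textup{(i)}] The root $x$ is simple.
\item[\textup{(ii)}] $V_2(x)$ is not a critical value of $A_2\circ\phi$.
\end{enumerate}
Then $\big|\sum_{x\in\F_q}\psi_{A_1}(V_1(x))\psi_{A_2}(V_2(x))\big|\lesssim q^{1/2}$.
\end{lemma}

\begin{proof}
This is the sum of $\chi((z_1-c)(z_2-c))$ over the $\F_q$-points of the curve $Y\subset\mathbb A^3$ given by $A_1(z_1)=V_1(x)$ and $A_2(z_2)=V_2(x)$. Each geometric component of $Y$ is finite over the $z_1$-line, so it contains a point with $z_1=c$. At that point $V_1'(x)\ne0$ by (i), while $A_2'(z_2)\ne0$ and $z_2\ne c$ by (ii). Hence $Y$ is smooth there, and $(z_1-c)(z_2-c)$ has a simple zero. So this function is not a square on any geometric component.

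On a smooth projective curve of genus $g$ over $\F_q$, the quadratic character sum of a function that has $d$ zeros and poles and is not geometrically a square is $O((g+d)q^{1/2})$; see \cite{Perelmuter}. We apply this to the normalization of each component defined over $\F_q$. The rational points on the other components are singular points of the reduced curve. The degree of $Y$ is $\lesssim1$, and hence so are the genera and the numbers of components, singular branches, zeros and poles.
\end{proof}

We now define the test functions. Let $m$ and $e$ be as in Lemma \ref{lem:isolated}, and put $\ell=4k+2m+1$. Let $v$ and $w$ be independent random words of lengths $n_1$ and $\ell$, and write
\[
w=u\circ\pi\circ t,\qquad|u|=k,\quad|\pi|=2m+1,\quad|t|=3k.
\]
Call $t$ \emph{regular} if, for all $z\in F$ and $0\le i\le k$, its letters in positions $i+1,\dots,2k$ (counted from the inside) send $z$ to a high point. By Lemma \ref{lem:escape}(2), this has probability tending to $1$ as $X\to\infty$. Hence the event
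\[
\mathcal G=\{\pi=\phi^{2m+1}\text{ and $t$ is regular}\}
\]
has probability $\sigma\gg1$. Put $U=v\circ u\circ\phi^m$ and
\[
\Theta_{v,w}=1_{\mathcal G}\,\psi_U,\qquad\text{so that }|\Theta_{v,w}|\lesssim1.
\]
These functions are nearly orthogonal to each other, but they are biased on the image of $v\circ w$.

\begin{proposition}\label{prop:test}
Let $w'$ be an independent copy of $w$. Then the following statements hold:
\begin{enumerate}
\item[\textup{(1)}] $\EE\,\langle\Theta_{v,w},\Theta_{v,w'}\rangle^2\lesssim bq$.
\item[\textup{(2)}] $\sum_{x\in\F_q}\big|\EE\,\Theta_{v,w}(v\circ w(x))-\sigma\big|^2\lesssim q^{1/2}+b$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $u'$ and $U'$ be attached to $w'$. By Lemma \ref{lem:weil} with $V_1=V_2=x$, the inner product is $\lesssim q^{1/2}$ unless $U(c)=v\circ u(e)$ is a critical value of $U'\circ\phi$ modulo $\p$. Over $\overline K$, Lemma \ref{lem:isolated} shows that this can only happen if $v\circ u(e)=v\circ u'(e)$, which has probability $\ll2^{n_1}\rho^{k/4}$ by Lemma \ref{lem:high}(1). By Lemma \ref{lem:transfer}, the probabilities of the exception modulo $\p$ form a negligible family, which we include in $\beta$. Hence the expectation is $\lesssim q+q^2\beta\le2bq$.

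For (2), put $\tilde t=\phi^{m+1}\circ t$, so that $v\circ w=U\circ\tilde t$ on $\mathcal G$. Suppose that $x$ is not one of the $\lesssim1$ critical points of $U\circ\tilde t$, and let $z=\tilde t(x)$. Then $\chi(z-c)=1$. Moreover, the fiber of $U$ through $z$ is the disjoint union of $\{z\}$ and the sets $\{z':U^{[j]}(z')=-U^{[j]}(z)\}$ for $0\le j<|U|$. Thus on $\mathcal G$,
\[
\Theta_{v,w}(v\circ w(x))=1+\sum_{0\le j<|U|}\psi_{U^{[j]}}\big(-U^{[j]}\circ\tilde t(x)\big).
\]
By the triangle inequality it suffices to treat one $j$. Write $A=U^{[j]}$, and let $t'$ be an independent copy of $t$. By Jensen's inequality, it is enough to show that
\begin{equation}\label{eq:pair}
\EE\Big[1_{\{t,\,t'\text{ regular}\}}\sum_x\psi_A(-A\circ\tilde t(x))\,\psi_A(-A\circ\tilde t'(x))\Big]\lesssim q^{1/2}+b.
\end{equation}
We use Lemma \ref{lem:weil} with $A_1=A_2=A$, $V_1=-A\circ\tilde t$ and $V_2=-A\circ\tilde t'$, and we first examine its two conditions over $\overline K$.

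Condition (i) always holds. To see this, note that $U(c)$ is the $(|U|+1)$-th critical value of $U\circ\tilde t$, and that by Lemma \ref{lem:isolated} it differs from all the others. Suppose that $-A(c)$ is the $i$-th critical value of $A\circ\tilde t$. If $i=j+1$, then $A(c)=0$, and $U(c)$ is also the $(|U|-j)$-th critical value of $U\circ\tilde t$. If $i\ne j+1$, then applying the remaining letters of $U$ shows that $U(c)$ is also the $(|U|-j+i)$-th. Both cases are impossible.

For condition (ii), fix $A$, $t$ and one of the $\lesssim1$ roots $\alpha$ of $V_1=A(c)$. Failure of (ii) at $\alpha$ places $t'(\alpha)$ in a fixed set of size $\lesssim1$. Now for every $y\in\overline K$,
\[
\PP(t'\text{ is regular and }t'(\alpha)=y)\ll\rho^{k/4}.
\]
Indeed, if $\alpha_{2k}$ is high, we apply Lemma \ref{lem:high}(1) to the last $k$ letters of $t'$. If it is low, then regularity forces $\alpha_0,\dots,\alpha_k$ to be low and outside $F$, and we apply Lemma \ref{lem:escape}(1).

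Roots and critical values modulo $\p$ lift to $\overline K$. So by Lemma \ref{lem:transfer}, the probabilities that $t'$ is regular and (i) or (ii) fails modulo $\p$ for some $j$ form a negligible family, which we include in $\beta$. The left side of \eqref{eq:pair} is then $\lesssim q^{1/2}+q\beta$, as required.
\end{proof}

We record the consequence needed in the next section. Let $\Gamma_0(x,x')=\PP(v(x)=v(x'))$. For symmetric matrices we write $\Sigma'\preceq\Sigma$ if $\Sigma-\Sigma'$ is positive semidefinite, and $\|\cdot\|_\HS$ denotes the Hilbert--Schmidt norm.

\begin{corollary}\label{cor:rank}
Suppose that $b\le q^{1/9}$. Let $N>0$, and let $f$ satisfy $0\le f\le N\beta$ and $N/2\le\|f\|_1\le N$. Let $\Sigma$ be the covariance matrix of the random vector $w_*f$. Then there is a matrix $\Sigma'$ with $0\preceq\Sigma'\preceq\Sigma$ such that
\[
\|\Sigma'\|_\HS\lesssim N^2b^{5/2}q^{-3/2}\qquad\text{and}\qquad\tr(\Gamma_0\Sigma')\gtrsim N^2/q.
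\]
\end{corollary}

\begin{proof}
We have $\|f\|_2^2\le N^2b/q$, and so $\tr\Sigma\le\EE\|w_*f\|_2^2\lesssim N^2b/q$. Put $r=\lceil qb^{-3}X^{-C\tau}\rceil$, where the absolute constant $C$ is chosen below. Let $\xi'$ be the projection of $w_*f-\EE w_*f$ orthogonal to $r$ eigenvectors of $\Sigma$ with the largest eigenvalues, and let $\Sigma'$ be the covariance matrix of $\xi'$. Then $0\preceq\Sigma'\preceq\Sigma$ and $\|\Sigma'\|_\HS\le r^{-1/2}\tr\Sigma$, which gives the first bound.

By Proposition \ref{prop:test}(2) and the Cauchy--Schwarz inequality,
\[
\EE\langle v_*w_*f,\Theta_{v,w}\rangle=\sum_xf(x)\,\EE\,\Theta_{v,w}(v\circ w(x))\ge\frac{\sigma N}2-X^{O(\tau)}N\sqrt{\frac bq}\,(q^{1/4}+b^{1/2})\ge\frac{\sigma N}4.
\]
The vector $\xi''=w_*f-\xi'$ lies in a fixed subspace $W$ of dimension at most $r+1$, and $\EE\|\xi''\|_2^2\le\EE\|w_*f\|_2^2$. Let $\Pi_v$ be the orthogonal projection onto $v_*W$. For fixed $v$, the matrix $\EE_w[\Theta_{v,w}\Theta_{v,w}^{\mathsf T}]$ has squared Hilbert--Schmidt norm $\EE_{w,w'}\langle\Theta_{v,w},\Theta_{v,w'}\rangle^2$, while $\|\Pi_v\|_\HS^2\le r+1$. So Proposition \ref{prop:test}(1) gives $\EE\|\Pi_v\Theta_{v,w}\|_2^2\lesssim(rbq)^{1/2}$. Therefore
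\[
|\EE\langle v_*\xi'',\Theta_{v,w}\rangle|\lesssim N(b/q)^{1/2}(rbq)^{1/4}=N(rb^3/q)^{1/4}.
\]
The implied exponent does not depend on $C$, so we may choose $C$ to make the left side at most $\sigma N/8$. Then $\EE\langle v_*\xi',\Theta_{v,w}\rangle\ge\sigma N/8$. Since $\|\Theta_{v,w}\|_2^2\lesssim q$, we conclude that $\tr(\Gamma_0\Sigma')=\EE\|v_*\xi'\|_2^2\gtrsim N^2/q$.
\end{proof}

\section{Images of long compositions}\label{sec:images}
We now come to the central estimate. It says that a nearly stationary distribution of mass cannot avoid collisions unless its total mass is small. As before, $w$ is a random word of length $\ell$. We write $y_+=\max\{y,0\}$.

\begin{proposition}\label{prop:variance}
Let $b$, $f$ and $N\le q$ be as in Corollary \ref{cor:rank}. Suppose that $\lambda\ge1$ satisfies the following conditions:
\begin{enumerate}
\item[\textup{(1)}] $\|\EE w_*f-f\|_1\le\lambda$.
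\item[\textup{(2)}] $\EE\sum_y\big((\gamma_n)_*f(y)-1\big)_+\le\lambda n$ for all $n\ge1$.
\end{enumerate}
Then $N\lesssim b^{9/2}q^{1/2}+b^{3/2}(\lambda q)^{1/2}$.
\end{proposition}

\begin{proof}
Choose $\Lambda=X^{O(\tau)}$ larger than $10$, $2^{n_1}$, $2^\ell$, $\#F$ and the factors implied in Corollary \ref{cor:rank}. Put
\[
H=\Lambda^4bq/N,\qquad M=\Lambda^5b^2,\qquad J=\lceil\Lambda^7b^2q/N\rceil,
\]
and write $f_n=(\gamma_n)_*f$ and $\tilde f=\EE w_*f$. Call $y\in\F_q$ \emph{good} for $\gamma_n$ if the fiber $\gamma_n^{-1}(y)\subset\F_q$ has at most $H$ elements, all with free paths. Otherwise call it \emph{bad}. There are at most $q/H+n\#F$ bad points, so that (2) gives
\begin{equation}\label{eq:bad}
\EE\sum_{y\text{ bad}}f_n(y)\le\frac N{\Lambda^4b}+n\#F+\lambda n.
\end{equation}
Define
\[
\Gamma(x,x')=\PP\big(\gamma_n(x)=\gamma_n(x')\text{ and this point is good}\big),\qquad V_n=\tr(\Gamma\Sigma).
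\]
The matrix $\Gamma$ is positive semidefinite, being the expectation of $\sum1_Z1_Z^{\mathsf T}$ over the fibers $Z$ above good points. We bound $V_n$ from above for some $n$, and then from below.

\medskip\noindent\textbf{Step (1): the upper bound.} Write $\gamma_{n+\ell}=\gamma_n\circ w$. Given $\gamma_n$, the function $f_{n+\ell}=(\gamma_n)_*w_*f$ has mean $(\gamma_n)_*\tilde f$, and $V_n$ is the expected sum of its conditional variances at the good points. At a good point, $0\le f_{n+\ell}(y)\le H2^\ell N\beta\le M$.

Let $\Psi(y)=y^2$ for $0\le y\le M$ and $\Psi(y)=2My-M^2$ for $y\ge M$. This function is convex and $2M$-Lipschitz. Using Jensen's inequality at the bad points, and then (1), we get
\[
\EE\sum_y\Psi(f_{n+\ell}(y))\ge\EE\sum_y\Psi\big((\gamma_n)_*\tilde f(y)\big)+V_n\ge\EE\sum_y\Psi(f_n(y))+V_n-2M\lambda.
\]
However, $0\le\sum_y\Psi(f_n(y))\le2MN$ for all $n$. Summing over $n=n_1+i\ell$ with $0\le i<J$, we find an $n$ such that
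\begin{equation}\label{eq:upper}
n_1\le n\lesssim\frac{b^2q}N\qquad\text{and}\qquad V_n\le\frac{2MN}J+2M\lambda\le\frac{2N^2}{\Lambda^2q}+2M\lambda.
\end{equation}

\medskip\noindent\textbf{Step (2): the lower bound.} For this $n$, write $\Gamma=\Gamma_0-\Gamma_1+\Gamma_2$, where
\begin{align*}
\Gamma_1(x,x')&=\PP(x_{n_1}=x'_{n_1}\text{ and $x_n$ is bad}),\\
\Gamma_2(x,x')&=\PP(x_{n_1}\ne x'_{n_1},\ x_n=x'_n\text{ and $x_n$ is good}).
\end{align*}
Since $\Gamma\succeq0$ and $\Sigma\succeq\Sigma'$, we have
\begin{equation}\label{eq:lower}
V_n\ge\tr(\Gamma\Sigma')\ge\frac{N^2}{\Lambda q}-|\tr(\Gamma_1\Sigma')|-|\tr(\Gamma_2\Sigma')|.
\end{equation}

The matrix $\Gamma_1$ is symmetric, and its row at $x$ has sum at most $2^{n_1}\PP(x_n\text{ is bad})$. Also $2|\Sigma'(x,x')|\le\Sigma(x,x)+\Sigma(x',x')$, and
\[
\Sigma(x,x)\le\EE\,(w_*f(x))^2\le2^\ell N\beta\tilde f(x).
\]
Therefore (1) and \eqref{eq:bad} give
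\[
|\tr(\Gamma_1\Sigma')|\le\Lambda^2N\beta\sum_x\PP(x_n\text{ is bad})\tilde f(x)\le\frac{N^2}{\Lambda^2q}+3\Lambda^3N\beta\lambda n.
\]
The last term is $\lesssim b^3\lambda$ by \eqref{eq:upper}.

The entries of $\Gamma_2$ are at most $n\beta$ by Proposition \ref{prop:flat}(2), and its row sums are at most $H$. Hence $\|\Gamma_2\|_\HS^2\le n\beta Hq\lesssim b^4q^2/N^2$, and
\[
|\tr(\Gamma_2\Sigma')|\le\|\Gamma_2\|_\HS\|\Sigma'\|_\HS\lesssim Nb^{9/2}q^{-1/2}.
\]
Comparing \eqref{eq:upper} with \eqref{eq:lower} and using $\Lambda\ge10$, we obtain
\[
N^2/q\lesssim b^3\lambda+Nb^{9/2}q^{-1/2},
\]
and the proposition follows.
\end{proof}

We apply this to the distribution of the image itself. Put $E_n=\EE\,\#\gamma_n(\F_q)$.

\begin{theorem}\label{thm:image}
For all $\p\in\mathcal P$ and $n\ge1$, the following statements hold:
\begin{enumerate}
\item[\textup{(1)}] $E_n\lesssim b^{9/2}q^{1/2}+b^3q/n$.
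\item[\textup{(2)}] If $n\beta\,\#F\le1/4$, then $E_n\gtrsim q/(bn)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) is trivial if $b>q^{1/9}$, so assume $b\le q^{1/9}$. Let $g_j(y)=\PP(y\in\gamma_j(\F_q))$. This decreases with $j$, and $\|g_j\|_1=E_j$. If $u$ is a random word of length $n$, independent of $\gamma_j$, then $u\circ\gamma_j$ has the law of $\gamma_{j+n}$. For any $Z\subset\F_q$, we have $u_*1_Z\ge1_{u(Z)}$ and $\sum_y(u_*1_Z(y)-1)_+=\#Z-\#u(Z)$. Take $Z=\gamma_j(\F_q)$ and use Jensen's inequality to get
\[
\|\EE u_*g_j-g_j\|_1\le2(E_j-E_{j+n}),\qquad\EE\sum_y(u_*g_j(y)-1)_+\le E_j-E_{j+n}.
\]
Next take $n=n_1$. At most $n_1\#F$ points of $u(Z)$ are the ends of paths that are not free. So by Proposition \ref{prop:flat}(1), we have $\|(g_{j+n_1}-\beta E_j)_+\|_1\le n_1\#F$, and hence
\[
\|(g_j-\beta E_j)_+\|_1\le n_1\#F+E_j-E_{j+n_1}.
\]

Now let $T\ge1$, and put
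\[
g=\frac1T\sum_{T\le j<2T}g_j,\qquad N=\|g\|_1\ge E_{2T},\qquad f=\min\{g,N\beta\}.
\]
By telescoping, the mean of $E_j-E_{j+n}$ over $T\le j<2T$ is at most $nE_T/T$. We average the three inequalities above and use convexity. It follows that there is a $\lambda\ge1$ with $\lambda\lesssim1+E_T/T$ such that $2\|g-f\|_1\le\lambda$ and $f$ satisfies conditions (1) and (2) of Proposition \ref{prop:variance}. If $\|f\|_1\ge N/2$, that proposition applies. Otherwise $N\le\lambda$, so that $N\le(\lambda q)^{1/2}$. In either case, there is a $\Lambda=X^{O(\tau)}\geq1$, independent of $T$, such that
\[
E_{2T}\le\Lambda b^{9/2}q^{1/2}+\Lambda b^{3/2}(qE_T/T)^{1/2}\le\Lambda b^{9/2}q^{1/2}+\frac{\Lambda^2b^3q}T+\frac{E_T}4.
\]
By induction, $E_T\le2\Lambda b^{9/2}q^{1/2}+4\Lambda^2b^3q/T$ whenever $T$ is a power of $2$. Since $E_n$ decreases, this proves (1).

For (2), we may assume that $n\ge n_1$, since $E_n\ge q/2^n$. Let $Y$ be the set of $x\in\F_q$ whose path under $\gamma_n$ is free. At most $2^{n_1}\#F$ points have paths that meet $\overline F$ before time $n_1$. By Proposition \ref{prop:flat}(1), a given path first meets $\overline F$ at a time in $[n_1,n)$ with probability at most $n\beta\,\#F$. Hence $\EE\,\#Y\ge q/2$. By Proposition \ref{prop:flat}(2), the expected number of ordered pairs in $Y$ with the same image is at most $2^{n_1}q+n\beta q^2\lesssim nbq$. The Cauchy--Schwarz inequality now gives $(q/2)^2\lesssim E_n\cdot nbq$.
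\end{proof}

\section{Applications to prime divisors and orbits}\label{sec:applications}
In this section we prove the theorems of the Introduction. Let $\gamma^{(j)}=(\theta_{j+1},\theta_{j+2},\dots)$ be the shifted sequence, which has the same law as $\gamma$. For $\p\in\mathcal P$, put
\[
\mathcal R(\gamma)=\{\gamma_n(z)\,:\,n\ge0,\ z\in\overline F\cap\F_q\}.
\]
Since $a_0\in F$, this set contains $\mathcal O_\p(\gamma,a_0)$. The points $\gamma_n(z)$ with $n\ge T$ all lie in $\gamma_T(\F_q)$. Taking $T=\lceil q^{1/2}\rceil$ in Theorem \ref{thm:image}(1), we get
\begin{equation}\label{eq:range}
\EE\,\#\mathcal R(\gamma)\lesssim b^{9/2}q^{1/2}.
\end{equation}

To pass to prime divisors, we separate the returns to $F$ that occur in characteristic zero from those that occur only modulo $\p$. Let $\mathcal X_\p$ be the set of $\gamma$ for which there are $n\ge1$ and $z,z'\in F$, with $\overline z\in\F_q$, such that
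\[
\gamma_n(z)\ne z',\qquad\gamma_n(\overline z)=\overline{z'},\qquad\overline z_j\notin\overline F\ \text{ for }0<j<n.
\]
Here $\overline z_j$ is the path of $\overline z$ under $\gamma_n$.

\begin{lemma}\label{lem:excursion}
The following statements hold:
\begin{enumerate}
\item[\textup{(1)}] For $\p\in\mathcal P$, we have $\bar\nu(\mathcal X_\p)\lesssim b^{11/2}q^{-1/2}$.
\item[\textup{(2)}] For almost every $\gamma$ there is an integer $j_\gamma$ such that, for all but finitely many $\p\in P(\gamma,a_0)$, we have $\gamma^{(j)}\in\mathcal X_\p$ for some $0\le j\le j_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the contributions of $n\le n_1$ form a negligible family by Lemma \ref{lem:transfer}, and we include this family in $\beta$. If $n>n_1$, then $\overline z_{n-n_1}$ lies in $\mathcal R(\gamma^{(n_1)})$, and its path under $\gamma_{n_1}$ is free and ends in $\overline F$. The set $\mathcal R(\gamma^{(n_1)})$ is independent of $\gamma_{n_1}$. So by Proposition \ref{prop:flat}(1), all $n>n_1$ together contribute at most $\beta\,\#F\cdot\EE\,\#\mathcal R$. Now use \eqref{eq:range}.

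For (2), Lemma \ref{lem:escape}(2) and the Borel--Cantelli lemma show that almost surely there is a $j_\gamma$ such that $\gamma_j(z)$ is high for all $j>j_\gamma$ and $z\in F$. Let $\p$ be a prime of large norm dividing $\gamma_n(a_0)\ne0$. Let $0=j_0<\dots<j_r=n$ be the indices $j$ for which $\theta_{j+1}\circ\dots\circ\theta_n(\overline{a}_0)$ lies in $\overline F$. Lift these points to $z^{(0)},\dots,z^{(r)}\in F$, with $z^{(0)}=0$ and $z^{(r)}=a_0$. Since $\gamma_n(a_0)\ne0$, there is a least $i$ such that
\[
\theta_{j_i+1}\circ\dots\circ\theta_{j_{i+1}}(z^{(i+1)})\ne z^{(i)}.
\]
Then $\gamma^{(j_i)}\in\mathcal X_\p$. Moreover, $\gamma_{j_i}(z^{(i)})=0$ is low by the minimality of $i$, and so $j_i\le j_\gamma$.
\end{proof}

We are now able to prove the power saving.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $K$ is countable, we may fix $a_0$. We have $\min\{1,y\}\le y^{2/11}$ for $y\ge0$, so Lemma \ref{lem:excursion}(1) gives $\bar\nu(\mathcal X_\p)\lesssim b_\p q^{-1/11}$. By \eqref{eq:b},
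\[
\EE\,\#\{\p\in\mathcal P\,:\,\gamma\in\mathcal X_\p\}\lesssim X^{10/11}.
\]
When $\tau$ is below an absolute constant, this expectation is at most $X^{11/12-\eta}$ for some fixed $\eta>0$. Apply Markov's inequality and the Borel--Cantelli lemma as $X$ runs through the powers of $2$. We find that almost surely there are $O(x^{11/12})$ primes of norm at most $x$ with $\gamma\in\mathcal X_\p$. The same then holds for every shift $\gamma^{(j)}$, and Lemma \ref{lem:excursion}(2) completes the proof.
\end{proof}

It remains to prove the birthday estimates.

\begin{proof}[Proof of Theorem \ref{thm:birthday}]
Take $\tau$ small in terms of $\epsilon$, and let $X$ run through the large powers of $2$. Let $\mathcal E$ consist of the primes $\p\in\mathcal P$ with $b_\p>X^{\epsilon/6}$, together with the finitely many primes of small norm. By \eqref{eq:b}, it has $O(x^{1-\epsilon/10})$ elements of norm at most $x$. For $\p\notin\mathcal E$ we have $b^{9/2}\le X^{3\epsilon/4}$.

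Statement (3) now follows from Theorem \ref{thm:image}. For (1), Lemma \ref{lem:excursion}(1) and \eqref{eq:b} give
\[
\sum_{\p\in\mathcal P\setminus\mathcal E}\bar\nu(\mathcal X_\p)\lesssim X^{3\epsilon/4-1/2}\sum_{\p\in\mathcal P}b_\p\lesssim X^{1/2+3\epsilon/4},
\]
and we conclude as in the proof of Theorem \ref{thm:main}. By \eqref{eq:range} and Markov's inequality, the upper bound in (2) fails with probability $\lesssim q^{-\epsilon/4}$.

For the lower bound in (2), use (A) to fix a word $w_0$ such that $a=w_0(a_0)$ is high. Put $T=q^{1/2-\epsilon/2}$, and call the positive multiples of $n_1$ up to $T$ \emph{indices}. Let $\mathcal N$ be the set of indices $n$ for which $\gamma^{(n)}$ begins with $w_0$. Then $\gamma_n(\overline a)\in\mathcal O_\p(\gamma,a_0)$ for $n\in\mathcal N$. Since $n_1\ge|w_0|$ for large $X$, the variable $\#\mathcal N$ is binomial, with mean $\mu\gtrsim T$. Hence $\PP(\#\mathcal N<\mu/2)\le4/\mu$.

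Call an index $n$ \emph{spoiled} if the path of $\overline a$ under $\gamma_n$ is not free, or if $\gamma_n(\overline a)=\gamma_{n'}(\overline a)$ for some index $n'<n$. Paths of $a$ never meet $F$. So by Lemma \ref{lem:transfer}, the probabilities that the path of $\overline a$ meets $\overline F$ before time $n_1$ form a negligible family, the last one that we include in $\beta$. By Proposition \ref{prop:flat}(1), the path therefore fails to be free with probability $\lesssim T\beta$.

Suppose instead that the path is free and that $\gamma_n(\overline a)=\gamma_{n'}(\overline a)$. The point $x=\theta_{n'+1}\circ\dots\circ\theta_n(\overline a)$ is independent of $\gamma_{n'}$, and the paths of $x$ and $\overline a$ under $\gamma_{n'}$ merge. If they merge within $n_1$ steps, then $x$ lies in a set of size at most $2^{n_1}$ determined by $\gamma_{n'}$. This has probability $\lesssim\beta$ by Proposition \ref{prop:flat}(1). A later merge has probability at most $T\beta$ by Proposition \ref{prop:flat}(2). Summing over $n'$, we see that each index is spoiled with probability $\lesssim T^2\beta=bq^{-\epsilon}$. By Markov's inequality, more than $\mu/4$ indices are spoiled with probability $\lesssim bq^{-\epsilon}$.

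Unspoiled elements of $\mathcal N$ give distinct points of the orbit. Thus $\#\mathcal O_\p(\gamma,a_0)\ge\mu/4\ge q^{1/2-\epsilon}$ outside an event of probability $\lesssim bq^{-\epsilon}+1/T\lesssim q^{-\epsilon/2}$. This proves (2). Finally, the expected number of $\p\in\mathcal P$ for which the inequalities in (2) fail is $\ll X^{1-\epsilon/10}$. So the last assertion follows from Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\begin{thebibliography}{DHHJ21}

\bibitem[AG09]{AG} A. Akbary and D. Ghioca, \emph{Periods of orbits modulo primes}, J. Number Theory 129 (2009).

\bibitem[Bac91]{Bach} E. Bach, \emph{Toward a theory of Pollard's rho method}, Inform. and Comput. 90 (1991).

\bibitem[BD11]{BD} M. Baker and L. DeMarco, \emph{Preperiodic points and unlikely intersections}, Duke Math. J. 159 (2011).

\bibitem[BR10]{BR} M. Baker and R. Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Math. Surveys Monogr. 159, Amer. Math. Soc., 2010.

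\bibitem[BV19]{BV} E. Breuillard and P. P. Varj\'u, \emph{Cut-off phenomenon for the $ax+b$ Markov chain over a finite field}, arXiv:1909.09053.

\bibitem[DKY22]{DKY} L. DeMarco, H. Krieger and H. Ye, \emph{Common preperiodic points for quadratic polynomials}, J. Mod. Dyn. 18 (2022); arXiv:1911.02458.

\bibitem[DHHJ21]{DHHJ} J. R. Doyle, V. O. Healey, W. Hindes and R. Jones, \emph{Galois groups and prime divisors in random quadratic sequences}, arXiv:2108.11233.

\bibitem[HJM15]{HJM} S. Hamblen, R. Jones and K. Madhu, \emph{The density of primes in orbits of $z^d+c$}, Int. Math. Res. Not. (2015), 1924--1958.

\bibitem[He20]{He} J. He, \emph{Markov chains on finite fields with deterministic jumps}, arXiv:2010.10668.

\bibitem[HB17]{HB} D. R. Heath-Brown, \emph{Iteration of quadratic polynomials over finite fields}, Mathematika 63 (2017), 1041--1059.

\bibitem[HJY22]{HJY} W. Hindes, R. Jacobs and P. Ye, \emph{Irreducible polynomials in quadratic semigroups}, arXiv:2208.03856.

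\bibitem[HS23]{HS} W. Hindes and J. H. Silverman, \emph{The size of semigroup orbits modulo primes}, arXiv:2303.14819.

\bibitem[Jon08]{Jones} R. Jones, \emph{The density of prime divisors in the arithmetic dynamics of quadratic polynomials}, J. London Math. Soc. 78 (2008).

\bibitem[Juu17]{Juul} J. Juul, \emph{The image size of iterated rational maps over finite fields}, arXiv:1706.07458.

\bibitem[JKMT16]{JKMT} J. Juul, P. Kurlberg, K. Madhu and T. J. Tucker, \emph{Wreath products and proportions of periodic points}, Int. Math. Res. Not. (2016).

\bibitem[Odo85]{Odoni} R. W. K. Odoni, \emph{On the prime divisors of the sequence $w_{n+1}=1+w_1\cdots w_n$}, J. London Math. Soc. 32 (1985).

\bibitem[Per69]{Perelmuter} G. I. Perel'muter, \emph{Estimate of a sum along an algebraic curve}, Mat. Zametki 5 (1969).

\bibitem[Pol75]{Pollard} J. M. Pollard, \emph{A Monte Carlo method for factorization}, BIT 15 (1975).

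\bibitem[Sha15]{Shao} X. Shao, \emph{Polynomial values modulo primes on average and sharpness of the larger sieve}, Algebra Number Theory 9 (2015).

\bibitem[Sil08]{Silverman} J. H. Silverman, \emph{Variation of periods modulo $p$ in arithmetic dynamics}, New York J. Math. 14 (2008).

\bibitem[Wor12]{Worden} W. Worden, \emph{Iterations of quadratic polynomials over finite fields}, arXiv:1201.4528.

\end{thebibliography}

\end{document}
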